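\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\title[Scalar Curvature Flexibility by Barriers]{A Barrier Proof of Scalar Curvature Flexibility in the Riemannian Burnett Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wan's theorem that, in dimension $n\geq3$, a smooth metric $g$ with $\Scal_g\geq\kappa$ can be approximated locally uniformly, with locally bounded first derivatives, by smooth metrics of scalar curvature exactly $\kappa$. An explicit oscillation produces a nearby metric of scalar curvature at most $\kappa$. Along the segment joining the cofactor matrices of the two metrics, $\Scal=\kappa$ is a semilinear elliptic equation for one function, and the endpoints are ordered barriers. The same argument covers closed and open manifolds and every smooth function $\kappa$, and it preserves completeness.
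\end{abstract}
\maketitle

\section{Introduction}

In Burnett's study of high-frequency gravitational waves \cite{Burnett}, metrics converge locally uniformly while their first derivatives merely stay bounded. Curvature equations need not survive such a limit. Wan \cite{Wan} showed that the Riemannian equation $\Scal_g=\kappa$ relaxes to the inequality $\Scal_g\geq\kappa$. The purpose of this paper is to give a simpler proof of his theorem.

In what follows, $M$ is a connected smooth manifold without boundary, of dimension $n\geq3$, and all metrics are smooth and Riemannian. For $\kappa\in C^\infty(M)$, write
\[
  \MM_\kappa(M):=\{g:\Scal_g=\kappa\},\qquad
  \MM_{\geq\kappa}(M):=\{g:\Scal_g\geq\kappa\}.
\]
Closures are taken among smooth metrics. We denote by $\overline\nabla$ the connection of an auxiliary metric $\overline g$, whose choice does not affect any statement.

\begin{definition}[\cite{Wan}]\label{def:burnett}
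A sequence $g_i$ converges to $g$ in the \emph{local Riemannian Burnett compactness class} if, on each compact $K\subset M$, it converges uniformly to $g$ and $\sup_i\|\overline\nabla g_i\|_{L^\infty(K)}<\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\kappa\in C^\infty(M)$ and $g\in\MM_{\geq\kappa}(M)$. There is a continuous function $C$ on $M$ such that, for every continuous $\theta:M\to(0,\infty)$, some $\widehat g\in\MM_\kappa(M)$ satisfies
\begin{equation}\label{eq:main}
  |\widehat g-g|_g\leq\theta,\qquad |\nabla^g\widehat g|_g\leq C\qquad\text{on }M.
\end{equation}
Hence $g$ is the limit, in the local Riemannian Burnett compactness class, of metrics $\widehat g_i\in\MM_\kappa(M)$. They are bounded in $W^{1,\infty}(K;\overline g)$ for each compact $K$, and can be taken complete when $g$ is complete.

The result is sharp. If $g_i\in\MM_\kappa(M)$ and $g$ is any metric with $g_i\to g$ in $C^0_{\mathrm{loc}}$ and $\overline\nabla g_i\to\overline\nabla g$ in $L^2_{\mathrm{loc}}$, then $\Scal_g=\kappa$. In particular, $\MM_\kappa(M)$ is closed in the strong $C^{0,1}_{\mathrm{loc}}$-topology.
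\end{theorem}

This contains \cite[Theorem~1.2]{Wan}, where $\kappa$ is constant, $\kappa\leq0$ if $M$ is open, and completeness is asserted for $\kappa<0$. The case $\kappa=0$ answers a question of Huneau and Luk \cite[Conjecture~8.10]{HuneauLuk}. By a theorem of Gromov \cite{Gromov,Bamler}, which our proof does not use, $\MM_{\geq\kappa}(M)$ is closed in $C^0_{\mathrm{loc}}$. Interpolating between the two bounds in \eqref{eq:main} therefore gives, as in \cite{Wan}, the following.

\begin{corollary}
For $0\leq\alpha<1$, the $C^{0,\alpha}_{\mathrm{loc}}$-closure of $\MM_\kappa(M)$ is $\MM_{\geq\kappa}(M)$.
\end{corollary}

Let us recall the existing proofs. Each first solves $\Scal=\kappa$ up to a small error, in the manner of Lohkamp \cite{Lohkamp} and of Aliouane, Rifford, and Theilli\`ere \cite{ART}, and then removes the error. Wan removes it conformally, in four separate cases. For $\kappa=0$ he tunes a path of metrics until the conformal Laplacian has a positive solution; on open manifolds this requires a reduction to parabolic metrics. He uses constant barriers for $\kappa<0$, and a nonresonance and contraction argument for $\kappa>0$. Chen and Ma \cite{ChenMa} treat $\kappa=0$, with completeness, by Neumann eigenfunctions and a weighted De Giorgi iteration. Mahamat and Rifford \cite{MahamatRifford} extend the nonresonance argument to variable $\kappa$ on closed manifolds; they do not obtain the derivative bound, and refer to \cite{Wan} for $\kappa=0$. Touati and Wan \cite{TouatiWan} prove a compactly supported deformation theorem, using an oscillating ansatz of arbitrarily high order and a Corvino-type correction in weighted spaces. They deduce uniform approximation for every $M$ and every smooth $\kappa$, and note that their construction is bounded in $C^1_{\mathrm{loc}}$. Thus the extension to general $\kappa$ and to complete metrics is theirs. Our contribution is the proof, which does not give their compactly supported deformations.

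We use the oscillating metric as a \emph{barrier}, so there is no error to remove. Write $P$ for the cofactor matrix of a metric relative to $g$, so that $g$ corresponds to $P=I$. Up to a positive factor, scalar curvature is $-\nabla_i\nabla_jP^{ij}$ plus terms of first order. This is shown in Section~\ref{sec:cofactor}, and it gives sharpness at once. In Section~\ref{sec:segment} we find a metric with $\Scal\leq\kappa$ of the form $P=I-\varepsilon A$, where $\varepsilon>0$ is small and the oscillating tensor $A$ is close to $I$. For $P=I-vA$, the equation $\Scal=\kappa$ reads
\[
  A^{ij}\nabla_i\nabla_jv+H(x,v,dv)=0.
\]
The hypothesis $\Scal_g\geq\kappa$ says that $v=0$ is a subsolution, and $v=\varepsilon$ is a supersolution. In Section~\ref{sec:proof} we take a solution between them.

The gain over a conformal correction is that $v$ also controls the amplitude of the oscillation. This is why ordered barriers exist for either sign of $\kappa$. No spectral information, weighted space, or reduction to $\Scal_g>\kappa$ is needed. The only results we quote are Schauder's fixed point theorem and the standard linear elliptic theory listed in Section~\ref{sec:proof}.

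The choice of segment and barriers appears to be new, but the tools are not. The cofactor variable is familiar from the Landau--Lifshitz form of the Einstein equations \cite[\S96]{LL}. The oscillation is a known one, whose sources are given in Section~\ref{sec:segment}. Sub- and supersolutions are classical in conformal geometry \cite{KazdanWarner} and for equations with gradient terms \cite{AmannCrandall}, and Nardmann \cite{Nardmann} used them to prescribe the scalar curvature of pseudo-Riemannian metrics.

\section{Scalar curvature in the cofactor variable}\label{sec:cofactor}

Fix a metric $g$. Norms, traces, determinants, $\nabla$, and $\Delta=\nabla^i\nabla_i$ refer to $g$. Symmetric $2$-tensors are identified with self-adjoint endomorphisms, so that $g$ becomes the identity $I$. Set $(\Div P)^i:=\nabla_jP^{ij}$ and $\Div^2P:=\nabla_i\nabla_jP^{ij}$. A positive definite $P$ determines the metric
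\[
  \gamma=\gamma_P:=(\det P)^{\frac1{n-1}}P^{-1},
  \qquad\text{and conversely}\qquad P=(\det\gamma)\,\gamma^{-1}.
\]

\begin{lemma}\label{lem:cofactor}
We have
\begin{equation}\label{eq:cofactor}
  (\det\gamma)\Scal_\gamma=-\Div^2P+Q_P(\nabla P)+\langle P,\Ric_g\rangle,
\end{equation}
where $Q_P$ is a quadratic form whose coefficients in an orthonormal frame are universal smooth functions of $P$. If $\xi$ is a covector and $E$ is symmetric with $\tr E=0$ and $E\xi=0$, then
\begin{equation}\label{eq:sign}
  Q_I(\xi\otimes E)=-\tfrac14|\xi|^2|E|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma:=\nabla^\gamma-\nabla$ and $\omega_i:=\Gamma^k_{ki}=\frac12\nabla_i\log\det\gamma$. Both are linear in $\nabla P$, with coefficients smooth in $P$. Contracting the usual formula for $\Ric_\gamma-\Ric_g$ with $P$ gives
\[
  (\det\gamma)\Scal_\gamma=\langle P,\Ric_g\rangle
  +P^{ij}\bigl(\nabla_k\Gamma^k_{ij}-\nabla_i\omega_j+\omega_k\Gamma^k_{ij}-\Gamma^k_{i\ell}\Gamma^\ell_{jk}\bigr).
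\]
Since $\gamma^{-1}$ is $\nabla^\gamma$-parallel,
\[
  \nabla_kP^{ij}=2\omega_kP^{ij}-\Gamma^i_{k\ell}P^{\ell j}-\Gamma^j_{k\ell}P^{i\ell},
  \qquad
  (\Div P)^k=P^{kj}\omega_j-P^{ij}\Gamma^k_{ij}.
\]
Take the divergence of the second identity and use both to eliminate $\nabla P$:
\[
  \Div^2P=P^{ij}\bigl(\nabla_i\omega_j-\nabla_k\Gamma^k_{ij}+\omega_i\omega_j-3\omega_k\Gamma^k_{ij}+2\Gamma^k_{i\ell}\Gamma^\ell_{jk}\bigr).
\]
Adding this to the formula for $(\det\gamma)\Scal_\gamma$ proves \eqref{eq:cofactor}, with
\[
  Q_P(\nabla P)=P^{ij}\bigl(\omega_i\omega_j-2\omega_k\Gamma^k_{ij}+\Gamma^k_{i\ell}\Gamma^\ell_{jk}\bigr).
\]
When $P=I$ and $\nabla P=\xi\otimes E$, we have $\nabla\gamma=-\xi\otimes E$, $\omega=0$, and
\[
  -2\Gamma^k_{i\ell}=\xi_iE_{k\ell}+(\xi_\ell E_{ik}-\xi_kE_{i\ell}).
\]
The first summand is symmetric in $k,\ell$, with squared norm $|\xi|^2|E|^2$. The second is antisymmetric, with squared norm $2|\xi|^2|E|^2$. Hence $4\Gamma^k_{i\ell}\Gamma^\ell_{ik}=-|\xi|^2|E|^2$.
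\end{proof}

We write $Q:=Q_I$, and $Q(\cdot,\cdot)$ for the associated symmetric bilinear form. By Lemma~\ref{lem:cofactor},
\begin{equation}\label{eq:S}
  \cS(P):=(\det\gamma_P)(\Scal_{\gamma_P}-\kappa)=-\Div^2P+F(P,\nabla P),
\end{equation}
where
\[
  F(P,T):=Q_P(T)+\langle P,\Ric_g\rangle-\kappa(\det P)^{\frac1{n-1}}.
\]
Note that $F(I,T)=Q(T)+\Scal_g-\kappa$.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:main}]
Use the limit $g$ as background and write $g_i=\gamma_{P_i}$. Then $P_i\to I$ in $C^0_{\mathrm{loc}}$ and $\nabla P_i\to0$ in $L^2_{\mathrm{loc}}$. Thus $\Div^2P_i\to0$ as distributions, and $F(P_i,\nabla P_i)\to\Scal_g-\kappa$ in $L^1_{\mathrm{loc}}$. As $\cS(P_i)=0$, we get $\Scal_g=\kappa$. Strong $C^{0,1}_{\mathrm{loc}}$-convergence is a special case.
\end{proof}

\section{A scalar curvature decreasing segment}\label{sec:segment}

A transverse trace-free wave lowers scalar curvature on average, and a smaller wave cancels the oscillating remainder. This mechanism goes back to Choquet-Bruhat \cite{CB}, and versions of it are used in \cite{ART,Wan,TouatiWan,ChenMa}. The waves are added one chart at a time, following Nash \cite{Nash}. We will need their divergence to be small, a property also recorded in \cite{ChenMa}. For us it suffices to treat the operator
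\[
  \NN(h):=-\Div^2h+Q(\nabla h),
\]
whose coefficients are frozen at $g$.

\begin{lemma}\label{lem:waves}
For every smooth $k>0$ there is a continuous function $\Lambda_0$ with the following property. For every continuous $\delta:M\to(0,1]$, some smooth symmetric tensor $h$ satisfies
\[
  |h|+|\Div h|+|\NN(h)+k|\leq\delta,\qquad|\nabla h|\leq\Lambda_0.
\]
\end{lemma}

\begin{proof}
First let $h$ be any smooth symmetric tensor, and let $a$ be smooth with compact support in a chart. Let $t$ be the first coordinate. Since $n\geq3$, we can orthonormalize $\partial_2,\partial_3$ to obtain fields $e_1,e_2$ annihilated by $dt$. Put
\[
  E:=\frac{2a}{|dt|}(e_1\otimes e_1-e_2\otimes e_2),\qquad
  b:=2Q(\nabla h,dt\otimes E)-\langle\Div E,dt\rangle.
\]
Then $|dt\otimes E|^2=8a^2$, and $Q(dt\otimes E)=-2a^2$ by \eqref{eq:sign}. For large $N$, define
\[
  w:=\frac{\sin Nt}{N}\,E+\phi I,\qquad
  \phi:=\frac{a^2\cos2Nt-4b\cos Nt}{4N^2|dt|^2}.
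\]
This tensor is supported in $\supp a$. Because $E\,dt=0$, we have exactly $\Div w=N^{-1}\sin(Nt)\Div E+d\phi$. Hence $w$ and $\Div w$ are $O(N^{-1})$, and
\begin{align*}
  \nabla w&=\cos(Nt)\,dt\otimes E+O(N^{-1}),\\
  \Div^2w&=\bigl(\langle\Div E,dt\rangle+b\bigr)\cos Nt-a^2\cos2Nt+O(N^{-1}).
\end{align*}
By the choice of $b$, the terms linear in $\cos Nt$ cancel in $\NN(h+w)$, leaving
\[
  \NN(h+w)-\NN(h)=a^2\cos2Nt-2a^2\cos^2Nt+O(N^{-1})=-a^2+O(N^{-1}).
\]

Now take a locally finite partition of unity $\{\rho_m\}_{m\geq1}$ with compact supports in charts. The functions $a_m:=\rho_m\bigl(k/\sum_j\rho_j^2\bigr)^{1/2}$ are smooth, and $\sum_ma_m^2=k$. Starting from $h_0=0$, set $h_m:=h_{m-1}+w_m$, where $w_m$ is built as above from $h_{m-1}$ and $a_m$. At each step choose $N$ so large that
\begin{gather*}
  |w_m|+|\Div w_m|+|\NN(h_m)-\NN(h_{m-1})+a_m^2|\leq2^{-m}\delta,\\
  |\nabla w_m|\leq3|a_m|+2^{-m}.
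\end{gather*}
The sum $h:=\sum_mw_m$ is locally finite. Summing these inequalities proves the lemma with $\Lambda_0:=1+3\sum_m|a_m|$.
\end{proof}

We now shrink the oscillating metric slightly, so that it differs from $g$ in a definite direction. We will use the product rule
\begin{equation}\label{eq:product}
  \Div^2(vA)=\langle A,\nabla^2v\rangle+2\langle\Div A,dv\rangle+v\Div^2A.
\end{equation}

\begin{proposition}\label{prop:segment}
Let $g\in\MM_{\geq\kappa}(M)$. There is a continuous function $\Lambda$ such that, for every continuous $\eta:M\to(0,\frac12]$, there are a smooth function $\varepsilon>0$ and a smooth symmetric tensor $A$ with
\begin{gather}
  \varepsilon+|d\varepsilon|\leq\eta,\qquad|A-I|+|\Div A|\leq\eta,\label{eq:small}\\
  \varepsilon|\nabla A|+\varepsilon|\Div^2A|\leq\Lambda,\label{eq:bounded}\\
  \cS(I-\varepsilon A)\leq0.\label{eq:barrier}
\end{gather}
\end{proposition}

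Since $\eta\leq\frac12$, the bounds \eqref{eq:small} imply
\begin{equation}\label{eq:definite}
  \tfrac12I\leq A\leq\tfrac32I,\qquad
  \tfrac14I\leq I-sA\leq I\quad\text{for }0\leq s\leq\varepsilon.
\end{equation}
In particular, the whole segment from $I$ to $I-\varepsilon A$ is positive definite.

\begin{proof}
Choose a smooth $\varepsilon>0$ with $\varepsilon+|d\varepsilon|+|\nabla^2\varepsilon|\leq\eta$; a sum $\sum_mc_m\rho_m$ with sufficiently small constants $c_m>0$ will do. Apply Lemma~\ref{lem:waves} with $k:=\Scal_g-\kappa+2$ and $\delta:=\varepsilon^2$, and set
\[
  A:=I-h/\varepsilon.
\]
Then $|A-I|+|\Div A|\leq\delta/\varepsilon+\delta|d\varepsilon|/\varepsilon^2=\varepsilon+|d\varepsilon|$, which gives \eqref{eq:small}.

Differentiating $h=\varepsilon(I-A)$ and using \eqref{eq:product} and \eqref{eq:small}, we find
\[
  \varepsilon|\nabla A|\leq|\nabla h|+1,\qquad
  \varepsilon|\Div^2A|\leq|\Div^2h|+1\leq|Q(\nabla h)|+k+2.
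\]
As $|\nabla h|\leq\Lambda_0$, this gives \eqref{eq:bounded} with $\Lambda$ independent of $\eta$.

Finally, $-\Div^2h+F(I,\nabla h)=\NN(h)+k-2\leq-1$. Since $I-\varepsilon A=(1-\varepsilon)I+h$, formula \eqref{eq:S} yields
\begin{align*}
  \cS(I-\varepsilon A)
  &\leq-1+\Delta\varepsilon+F(I-\varepsilon A,\nabla h-d\varepsilon\otimes I)-F(I,\nabla h)\\
  &\leq-1+\Lambda_1\eta.
\end{align*}
The last step is the mean value theorem for $F$ on the set where $\frac14I\leq P\leq I$ and $|T|\leq\Lambda_0+\sqrt n$. The continuous function $\Lambda_1>0$ is therefore independent of $\eta$. Replacing $\eta$ at the outset by $\min\{\eta,1/\Lambda_1\}$ gives \eqref{eq:barrier}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a smooth positive definite $A$, set $L_Av:=\langle A,\nabla^2v\rangle$. Fix $q>n$ and $0<\alpha<1-n/q$, so that $W^{2,q}$ embeds compactly in $C^{1,\alpha}$ on smooth precompact domains. We use three standard facts.
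\begin{enumerate}
\item[(E1)] For coordinate balls $B\Subset B'$ with compact closure in a chart,
\[
  \|v\|_{W^{2,q}(B)}\leq c\bigl(\|v\|_{L^\infty(B')}+\|L_Av\|_{L^\infty(B')}\bigr).
\]
The constant depends on $A$ only through positive upper and lower bounds for its eigenvalues and its modulus of continuity on $B'$ \cite[Theorem~9.11]{GT}.
\item[(E2)] If $v\in W^{2,q}_{\mathrm{loc}}$ and $L_Av\in C^{j,\alpha}_{\mathrm{loc}}$ with $j\geq0$, then $v\in C^{j+2,\alpha}_{\mathrm{loc}}$ \cite[Theorem~9.19]{GT}.
\item[(E3)] If $\Omega\Subset M$ has smooth, possibly empty, boundary, then $1-L_A$ is an isomorphism from $W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$ onto $L^q(\Omega)$. Indeed, it is Fredholm of index zero, and injective by the maximum principle; compare \cite[Theorem~9.15]{GT}.
\end{enumerate}

The first lemma is the method of sub- and supersolutions in its easiest case, that of a bounded nonlinearity. We recall the usual truncation proof.

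\begin{lemma}\label{lem:barriers}
Let $\varepsilon>0$ be smooth. Let $H(x,s,p)$ be smooth near the set $\{0\leq s\leq\varepsilon(x),\ p\in T_x^*M\}$ and vanish for $|p|\geq2$. If
\[
  H(x,0,0)\geq0\geq L_A\varepsilon+H(x,\varepsilon,d\varepsilon)\qquad\text{on }M,
\]
then $L_Av+H(x,v,dv)=0$ has a smooth solution on $M$ with $0\leq v\leq\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Omega$ be as in (E3). For $w\in C^1(\overline\Omega)$, put $w^*:=\max\{0,\min\{w,\varepsilon\}\}$ and solve
\[
  (1-L_A)v=w^*+H(x,w^*,dw),\qquad v|_{\partial\Omega}=0.
\]
The right side depends continuously on $w$ in $C^0(\overline\Omega)$ and is bounded independently of $w$. So $w\mapsto v$ is a continuous self-map of $C^1(\overline\Omega)$ with precompact image, and it has a fixed point by Schauder's theorem \cite[Corollary~11.2]{GT}. The fixed point $v$ is $C^{1,\alpha}$, hence $C^2$ in $\Omega$ by (E2), and
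\[
  L_Av+H(x,v^*,dv)=v-v^*.
\]
At a negative minimum of $v$, we would have $v^*=0$, $dv=0$, and $L_Av\geq0$, making the left side nonnegative and the right side negative. At a positive maximum of $v-\varepsilon$, we would have $v^*=\varepsilon$, $dv=d\varepsilon$, and $L_Av\leq L_A\varepsilon$, making the left side nonpositive and the right side positive. Neither extremum can lie on $\partial\Omega$. Thus $v=v^*$, and $v$ solves the required equation in $\Omega$.

Apply this to a smooth exhaustion $\Omega_j$ of $M$, with $\Omega_j=M$ if $M$ is closed. On each compact set, the solutions $v_j$ and the functions $L_Av_j$ are uniformly bounded. By (E1), a subsequence converges in $C^1_{\mathrm{loc}}$ and weakly in $W^{2,q}_{\mathrm{loc}}$ to a solution on $M$ between $0$ and $\varepsilon$. It is smooth by repeated use of (E2).
\end{proof}

The second lemma will allow us to cut off the nonlinearity at no cost.

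\begin{lemma}\label{lem:gradient}
For every continuous $\Theta>0$ there is a continuous $\eta_0>0$ such that, for all smooth symmetric $A$ and smooth $v$, the bounds
\[
  |A-I|\leq\eta_0,\qquad|v|\leq\eta_0,\qquad|L_Av|\leq\Theta\qquad\text{on }M
\]
imply $|dv|\leq1$ on $M$.
\end{lemma}

\begin{proof}
Cover $M$ by balls $B$, with $B\Subset B'$ as in (E1) and the $B'$ locally finite. It suffices to find, for each pair, a constant $\eta_0>0$ for which the bounds on $\overline{B'}$ imply the conclusion on $B$. If there is none, we obtain sequences $A_j\to I$ and $v_j\to0$, converging uniformly on $\overline{B'}$, with $|L_{A_j}v_j|\leq\Theta$ there and $\sup_B|dv_j|>1$. Being uniformly convergent, the $A_j$ have a common modulus of continuity. Thus (E1) bounds $v_j$ in $W^{2,q}(B)$. By the compact embedding, $v_j\to0$ in $C^1(\overline B)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the approximation in Theorem~\ref{thm:main}]
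Let $\Lambda$ be given by Proposition~\ref{prop:segment}, and let $\varepsilon,A$ correspond to a function $\eta\leq\frac12$ to be fixed below. For $0\leq v\leq\varepsilon$, formulas \eqref{eq:S} and \eqref{eq:product} give
\begin{equation}\label{eq:equation}
  \cS(I-vA)=L_Av+H(x,v,dv),
\end{equation}
where
\[
  H(x,s,p):=2\langle\Div A,p\rangle+s\Div^2A+F(I-sA,\,-p\otimes A-s\nabla A).
\]
By \eqref{eq:small}, \eqref{eq:bounded}, and \eqref{eq:definite}, there is a continuous function $\Theta>0$, \emph{independent of $\eta$}, such that
\[
  |H(x,s,p)|\leq\Theta(x)\qquad\text{whenever }0\leq s\leq\varepsilon(x)\text{ and }|p|\leq2.
\]
In fact, a dimensional multiple of $1+\Lambda^2+|\Ric_g|+|\kappa|$ will do. Let $\eta_0$ be given by Lemma~\ref{lem:gradient} for this $\Theta$, and require $\eta\leq\eta_0$.

Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and set $\widetilde H:=\chi(|p|^2)H$. Since $|d\varepsilon|\leq1$,
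\[
  \widetilde H(x,0,0)=\Scal_g-\kappa\geq0,\qquad
  L_A\varepsilon+\widetilde H(x,\varepsilon,d\varepsilon)=\cS(I-\varepsilon A)\leq0.
\]
Lemma~\ref{lem:barriers} gives a smooth $v$ with $0\leq v\leq\varepsilon$ and $L_Av+\widetilde H(x,v,dv)=0$. Then $|L_Av|\leq\Theta$, so $|dv|\leq1$ by Lemma~\ref{lem:gradient}. Hence $\widetilde H(x,v,dv)=H(x,v,dv)$, and \eqref{eq:equation} shows that $P:=I-vA$ satisfies $\cS(P)=0$. In other words, $\widehat g:=\gamma_P$ has scalar curvature $\kappa$.

The map $P\mapsto\gamma_P$ has bounded derivative on the compact convex set of matrices $\frac14I\leq P\leq I$, and $\nabla P=-dv\otimes A-v\nabla A$. So, for a dimensional constant $c_n$,
\[
  |\widehat g-g|\leq c_n\eta,\qquad|\nabla\widehat g|\leq c_n(1+\Lambda)=:C.
\]
The choice $\eta:=\min\{\frac12,\eta_0,\theta/c_n\}$ proves \eqref{eq:main}.

Finally, let $\widehat g_i$ correspond to $\theta=1/(2i)$. Then $\widehat g_i\to g$ uniformly. The sequence is bounded in $W^{1,\infty}(K;\overline g)$ for each compact $K$, because $\overline\nabla-\nabla$ is a smooth tensor. Moreover $\widehat g_i\geq\frac12g$, so $\widehat g_i$ is complete whenever $g$ is.
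\end{proof}

\begin{thebibliography}{99}

\bibitem{ART}
F.~Aliouane, L.~Rifford, and M.~Theilli\`ere, \emph{Almost prescribing scalar curvature by mixed convex integration}, arXiv:2505.08384.

\bibitem{AmannCrandall}
H.~Amann and M.~G. Crandall, \emph{On some existence theorems for semi-linear elliptic equations}, Indiana Univ. Math. J. \textbf{27} (1978), 779--790.

\bibitem{Bamler}
R.~H. Bamler, \emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature}, Math. Res. Lett. \textbf{23} (2016), 325--337.

\bibitem{Burnett}
G.~A. Burnett, \emph{The high-frequency limit in general relativity}, J. Math. Phys. \textbf{30} (1989), 90--96.

\bibitem{ChenMa}
H.~Chen and L.~Ma, \emph{Scalar-flat metrics, scalar-flat approximation with prescribed microlocal defects, and ADM masses}, arXiv:2612.33388.

\bibitem{CB}
Y.~Choquet-Bruhat, \emph{Construction de solutions radiatives approch\'ees des \'equations d'Einstein}, Comm. Math. Phys. \textbf{12} (1969), 16--35.

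\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Gromov}
M.~Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. \textbf{12} (2014), 1109--1156.

\bibitem{HuneauLuk}
C.~Huneau and J.~Luk, \emph{High-frequency solutions to the Einstein equations}, Classical Quantum Gravity \textbf{41} (2024), 143002.

\bibitem{KazdanWarner}
J.~L. Kazdan and F.~W. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. \textbf{10} (1975), 113--134.

\bibitem{LL}
L.~D. Landau and E.~M. Lifshitz, \emph{The classical theory of fields}, 4th ed., Pergamon Press, Oxford, 1975.

\bibitem{Lohkamp}
J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999), 385--407.

\bibitem{MahamatRifford}
A.~A. Mahamat and L.~Rifford, \emph{Exactly prescribing scalar curvature by $C^0$-small metric perturbations}, arXiv:2612.43989.

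\bibitem{Nardmann}
M.~Nardmann, \emph{Pseudo-Riemannian metrics with prescribed scalar curvature}, arXiv:math/0409435.

\bibitem{Nash}
J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{TouatiWan}
A.~Touati and J.~Wan, \emph{Local flexibility of scalar curvature and applications}, arXiv:2612.39359.

\bibitem{Wan}
J.~Wan, \emph{Scalar curvature flexibility in the Riemannian Burnett compactness class}, arXiv:2608.08707.

\end{thebibliography}

\end{document}
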